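\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Ebb}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\angles}[1]{\langle#1\rangle}
\newcommand{\cv}{\mathrm{cv}}
\newcommand{\sm}{\mathrm{sm}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Discrepancy of Kakutani-von Neumann maps]{The discrepancy of Kakutani-von Neumann maps on simplexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Panti proved that all orbits of his Kakutani-von Neumann map on the $n$-dimensional simplex are uniformly distributed. We make this theorem quantitative. Let $\varrho$ be the least modulus of a root $x\ne1$ of $x^n+x=2$, and put $\theta=\min(1/n,\log_2\varrho)$. In every dimension $n\ge2$, the average of a $C^2$ function over $N$ consecutive points of any orbit differs from its integral by $O(N^{-\theta})$, and this is optimal. The discrepancy with respect to convex sets is not $o(N^{-\theta})$ on any orbit, and for $n=2$ and all $n\ge13$ it is $O(N^{-\theta})$ on every orbit. In the ten remaining dimensions we bound it by a smaller power of $1/N$. The exponent $\theta$ equals $1/n$ only for $n\le4$, and is asymptotic to $4\pi^2/(n^3\log2)$.
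\end{abstract}

\thanks{\emph{2020 Math.~Subj.~Class.}: 11K38; 11K31; 37C30}

\maketitle

\section{Introduction}

Our subject is the speed at which the orbits of a Kakutani-von Neumann map fill a simplex. On the unit interval the answer is classical. The binary expansion carries the adding machine to a map whose orbit through $0$ is the van der Corput sequence, and the first $N$ terms of this sequence have discrepancy $O(N^{-1}\log N)$~\cite[Chapter~2]{kn}.

In~\cite{panti11} Panti transferred the construction to the simplex
$$
\Gamma=\{(\alpha_1,\ldots,\alpha_n)\in\Rbb^n:0\le\alpha_n\le\cdots\le\alpha_1\le1\},
$$
coding points by means of the $n$-dimensional tent map $T$ of~\cite{panti08}. He obtained a piecewise-linear bijection $K:\Gamma\to\Gamma$ and proved that every $K$-orbit is uniformly distributed for the normalized Lebesgue measure $\lambda$~\cite[Theorem~4.6]{panti11}. Equivalently, for every $p\in\Gamma$ the \textsl{isotropic discrepancy}
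$$
D_N(p)=\sup_{C\subseteq\Gamma\text{ convex}}\Bigl|\frac{\sharp\{0\le i<N:K^ip\in C\}}{N}-\lambda(C)\Bigr|
$$
tends to $0$. His theorem gives no rate, and we know of none in the later literature. The closest result is that of Basu and Owen~\cite{bo}, who found the order $N^{-1/2}$ for the parallelogram discrepancy of a different van der Corput sequence in a triangle. Their argument rests on a subdivision into similar triangles, and it adapts to $K$ when $n=2$. For $n\ge3$ the branches of $T$ are not similarities, and the natural guess $N^{-1/n}$ turns out to be false from dimension $5$ on.

Fix $n\ge2$. Let $\varrho$ be the least modulus of a root $x\ne1$ of
$$
P(x)=2-x-x^n,
$$
and put
$$
\gamma=\log_2\varrho,\qquad\theta=\min(1/n,\gamma).
$$
We shall see that $\theta=1/n<\gamma$ for $n\le4$, that $\theta=\gamma<1/n$ for $n\ge5$, and that $\gamma\sim4\pi^2/(n^3\log2)$. Our first result (Theorem~\ref{smooth}) is that, in every dimension,
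$$
\Bigl|\frac1N\sum_{i=0}^{N-1}f(K^ip)-\int_\Gamma f\,d\lambda\Bigr|\le C_n\norm{f}_{C^2}N^{-\theta}
$$
for all $p$, $N$ and $f\in C^2(\Gamma)$. This order is attained by a polynomial of degree at most~$2$. Our main result (Theorem~\ref{main}) is that, for $n=2$ and for every $n\ge13$,
$$
0<c_n\le\limsup_{N\to\infty}N^\theta D_N(p)\le\sup_{N\ge1}N^\theta D_N(p)\le C_n\qquad\text{for every $p\in\Gamma$.}
$$
The lower bound holds in all dimensions. For $3\le n\le12$ we prove $D_N(p)=O(N^{-\gamma/3})$. We expect $\theta$ to be the true exponent there as well, but have not been able to prove it.

The number $1/\varrho$ is the modulus of the second eigenvalue of the transfer operator of $T$ on affine functions, while $1/n$ is a boundary effect. A competition of this kind is familiar from self-similar tilings~\cite{bs}. Here there is no common scaling map, and we control the shapes of the cells by treating their linear parts as random matrix products. For smooth functions a second moment suffices. For convex sets we use negative moments of the inverse products. The idea that such moments govern a transfer operator on Sobolev spaces is Tsujii's~\cite{tsujii}, who developed it for smooth coverings of closed manifolds. We need a version for atomic measures on a simplex and, above all, bounds on the moments that are strong enough to beat $1/\varrho$. The latter come from an $\ell^1$ norm that no branch of $T$ decreases.

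\section{Preliminaries}

We write $A\ll B$ for $A\le CB$, where $C$ depends only on $n$ and on exponents that have been fixed. The vertices of $\Gamma$ are $v_0=0$ and, for $1\le i\le n$, the point $v_i=(1,\ldots,1,0,\ldots,0)$ with $n+1-i$ ones. The affine maps $\tau_0,\tau_1$ are defined by
$$
\tau_av_0=v_a,\qquad\tau_av_i=v_{i+1}\quad(1\le i<n),\qquad\tau_av_n=(v_0+v_1)/2.
$$
They map $\Gamma$ onto its two halves, and they are the inverse branches of the continuous map $T:\Gamma\to\Gamma$. Let $\Gamma^o=\Gamma\cap\{\alpha_1<1\}$. For $q\in\Gamma$ we have $\tau_0q\ne\tau_1q$ iff $q\in\Gamma^o$. By~\cite[Proposition~2.1]{panti11}, the fixed point $v_{-1}$ of $\tau_1$ and the sets $\tau_1^k\tau_0\Gamma^o$, $k\ge0$, partition $\Gamma$, and a bijection of $\Gamma$ is defined by
$$
Kv_{-1}=v_0,\qquad K\tau_1^k\tau_0q=\tau_0^k\tau_1q\quad(q\in\Gamma^o,\ k\ge0).
$$
Both $K$ and $T$ preserve $\lambda$.

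For a word $w=a_0\ldots a_{t-1}$ in $\{0,1\}$, let $\tau_w=\tau_{a_0}\cdots\tau_{a_{t-1}}$ and let $M_w$ be its linear part, so that $\abs{\det M_w}=2^{-t}$. We call $\Gamma_w=\tau_w\Gamma$ a \textsl{cell of level $t$}, and write $\Ebb_t$ for the average over the words of length $t$. We use two facts from the literature.
\begin{itemize}
\item[(A)] The cells of level $t$ are the maximal simplexes of a simplicial complex with support $\Gamma$, and their largest diameter tends to $0$ as $t\to\infty$~\cite[Proposition~2.2, Corollary~2.4]{panti08}.
\item[(B)] No point lies in more than $2^{n(n+1)/2}$ cells of the same level~\cite[Theorem~3.2]{panti11}.
\end{itemize}

Given $a_0,a_1,\ldots$, the images of $v_0,\ldots,v_n$ under $\tau_{a_0\ldots a_{t-1}}$ can be written as $c_t,m_{t-n+1},\ldots,m_t$, where $c_0=v_0$, $m_{i-n}=v_i$ for $0\le i\le n$, and
\begin{equation}\label{vertices}
m_{t+1}=\frac{c_t+m_{t-n+1}}2,\qquad
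c_{t+1}=\begin{cases}c_t,&\text{if $a_t=0$;}\\ m_{t-n+1},&\text{if $a_t=1$.}\end{cases}
\end{equation}

\begin{lemma}\label{lattice}
The vertices of the cells of level $t$ lie in $2^{-\lceil t/n\rceil}\Zbb^n$.
\end{lemma}
\begin{proof}
By~\eqref{vertices}, $c_t$ is one of $m_{-n},\ldots,m_{t-n}$. Hence, for $t\ge1$, $m_t$ is the midpoint of two points $m_j$ with $j\le t-n$, and induction applies.
\end{proof}

We now locate $\varrho$. The roots of $P$ other than $1$ have modulus $>1$. The roots of $P'$ have modulus $<1$, so all roots of $P$ are simple. For $R\ge1$ with $R^n\le R+2$, let $x_R$ be the point in the closed upper half-plane with $\abs{x_R}=R$ and $\abs{2-x_R}=R^n$. Let $\varphi$ and $\psi$ be the angles at $0$ and at $2$ of the triangle $0,2,x_R$, and put $\Psi=n\varphi+\psi$. Then $\psi\le\varphi$ and
\begin{equation}\label{xR}
\re x_R=\frac{4+R^2-R^{2n}}4,\qquad 8\sin^2\frac\varphi2=R^{2n-1}-R+4-\frac4R.
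\end{equation}
The last expression is an increasing convex function of $\log R$, with value $0$ and slope $2n+2$ at $\log R=0$. Thus $\varphi$ increases with $R$, and
\begin{equation}\label{angle}
\varphi^2\ge4\sin^2(\varphi/2)\ge(n+1)\log R.
\end{equation}
Every root of $P$ is some $x_R$ or its conjugate, and $x_R^n/(2-x_R)=e^{i\Psi}$. The function $\Psi$ is continuous, vanishes only at $R=1$, and ends with the value $n\pi$. Therefore \emph{$\varrho$ is the least $R$ for which $\Psi=2\pi$}.

\begin{lemma}\label{root}
The number $\varrho$ has the following properties.
\begin{itemize}
\item[(i)] $\gamma>1/n$ for $n\le4$, and $\gamma<1/n$ for $n\ge5$. In all cases $\gamma\le1/(n-1)$.
\item[(ii)] $\log\varrho\sim4\pi^2/n^3$ as $n\to\infty$.
\item[(iii)] $(n+1)^2\log\varrho<5/2$ for $n\ge13$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) If $1<R^n\le2$, then $\varphi$ does not exceed the third angle $\pi-\varphi-\psi$. Hence $\varphi<\pi/2$ and $\Psi\le(n-2)\varphi+\pi$, which is $<2\pi$ for $n\le4$. If $R^n=2$, then $\Psi=(n-2)\varphi+\pi$ and $\varphi>\pi/3$, so that $\Psi>2\pi$ for $n\ge5$. Finally, the moduli of the $n-1$ roots other than $1$ have product $2$.

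(ii) At $R=\varrho$ we have $2\pi/(n+1)\le\varphi\le2\pi/n$. By~\eqref{angle}, $n\log\varrho\to0$, and then~\eqref{xR} gives $\varphi^2\sim n\log\varrho$.

(iii) It suffices to show that $\Psi>2\pi$ when $(n+1)^2\log R=5/2$. For $n\ge17$, \eqref{angle} gives $\Psi\ge n\sqrt{5/(2n+2)}>6.33$. For $n=13,14,15,16$, evaluating $x_R$ by~\eqref{xR} gives $\Psi=6.35\ldots$, $6.55\ldots$, $6.74\ldots$, $6.93\ldots$, respectively.
\end{proof}

The transfer operator of $T$ is $Lf=(f\circ\tau_0+f\circ\tau_1)/2$. It preserves integrals.

\begin{lemma}\label{affine}
Every affine function $f$ of integral $0$ satisfies $\norm{L^tf}_\infty\ll\varrho^{-t}\norm f_\infty$. There is a complex-valued affine function $\ell\ne0$ of integral $0$ such that $L\ell=z\ell$ with $\abs z=1/\varrho$.
\end{lemma}
\begin{proof}
Identify an affine function with its values $(y_0,\ldots,y_n)$ at the vertices. Then $L$ maps it to $(y,y_2,\ldots,y_n,y)$, where $y=(y_0+y_1)/2$. If $P(1/z)=0$, then $(z^{n-1},1,z,\ldots,z^{n-1})$ is an eigenvector with eigenvalue $z$. Moreover $(1,-1,0,\ldots,0)$ is in the kernel. This accounts for $n+1$ distinct eigenvalues. The eigenvalue $1$ belongs to the constants, and the other eigenvectors have integral $0$.
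\end{proof}

\section{Cutting orbits into blocks}

A \textsl{segment} is a set of consecutive points of a $K$-orbit. A \textsl{$t$-block} is a fiber $T^{-t}q=\{\tau_wq:\abs w=t\}$. By~(B), its cardinality lies between $2^{t-n(n+1)/2}$ and $2^t$. Blocks already appear, in symbolic form, in~\cite[\S4]{panti11}.

\begin{lemma}\label{blocks}
Every block is a segment. Every segment is a disjoint union of blocks, with at most two $t$-blocks for each $t$.
\end{lemma}
\begin{proof}
The definition of $K$ gives $K\tau_0=\tau_1$ on $\Gamma^o$, and $K\tau_1=\tau_0K$ on $\Gamma$. We show by induction that $T^{-t}q$ is listed without repetitions by iterating $K$ from $\tau_0^tq$ to $\tau_1^tq$. Indeed, $T^{-(t+1)}q=T^{-t}\tau_0q\cup T^{-t}\tau_1q$. If $q\notin\Gamma^o$, these two blocks coincide. Otherwise they are disjoint and consecutive, since $K\tau_1^t\tau_0q=\tau_0^t\tau_1q$. Every point lies in arbitrarily large blocks, so $K$ has no periodic points.

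Let $I=\{p,\ldots,K^{N-1}p\}$. For each $x\in I$, take the largest $t$ such that the $t$-block of $x$ is contained in $I$. The blocks so obtained partition $I$. If $B$ is one of them, of level $t$, then the $(t+1)$-block containing $B$ contains $K^{-1}p$ or $K^Np$, and its other $t$-block is not contained in $I$. So there are at most two such $B$.
\end{proof}

For a finite set $X\subset\Gamma$ and for $q\in\Gamma$, define the signed measures
$$
\Delta(X)=\sum_{x\in X}(\delta_x-\lambda),\qquad\nu_t^q=\Ebb_t\,\delta_{\tau_wq}-\lambda.
$$
Thus $\nu_t^q(f)=L^tf(q)-\int f\,d\lambda$. We use two norms, both dominated by the total variation:
$$
\norm\nu_\cv=\sup\{\abs{\nu(C)}:C\text{ convex}\},\qquad
\norm\nu_\sm=\sup\{\abs{\nu(f)}:\norm f_{C^2}\le1\}.
$$

\begin{proposition}\label{transfer}
Let $\norm\cdot$ be one of these norms, and let $0<\eta<1$. Assume that $\norm{\nu_t^q}\ll2^{-\eta t}$ for all $q$ and $t$, and let $I$ be a segment of cardinality $N$.
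\begin{itemize}
\item[(i)] If $T^tI\cap\partial\Gamma=\emptyset$ for every $t\ge0$, then $\norm{\Delta(I)}\ll N^{1-\eta}$.
\item[(ii)] If $\eta\ne1/n$, or if $n=2$, then $\norm{\Delta(I)}\ll N^{1-\min(\eta,1/n)}$.
\end{itemize}
\end{proposition}
\begin{proof}
By Lemma~\ref{blocks} and summation of a geometric series, it suffices to treat a block $I=T^{-t}q$. An interior point has two distinct preimages, both interior. So, if $q$ is interior, then $\Delta(I)=2^t\nu_t^q$. This proves~(i), and reduces~(ii) to the case $q\in\partial\Gamma$.

Let $Z_j=T^{-j}q\cap\partial\Gamma$. Each cell of level $j$ contains exactly one point of $T^{-j}q$, and a cell meeting $\partial\Gamma$ has a vertex on $\partial\Gamma$. Lemma~\ref{lattice} and~(B) therefore give $\sharp Z_j\ll2^{j(1-1/n)}$. Now $I$ is the disjoint union of $Z_t$ and of the blocks $T^{-(t-j)}x$, where $1\le j\le t$, $x$ is interior, and $Tx\in Z_{j-1}$. Hence
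$$
\norm{\Delta(I)}\ll\sum_{j=0}^t2^{j(1-1/n)}2^{(t-j)(1-\eta)},
$$
which settles the case $\eta\ne1/n$.

If $n=2$, the maps $\tau_a$ are similarities of ratio $2^{-1/2}$. Let $\vartheta\in\{\pi,\pi/2,\pi/4\}$ be the angle of $\Gamma$ at $q$. A point $x\in I\setminus Z_t$ lies in a cell $\Gamma_w$ of level $t$ iff $\tau_wq=x$, and then $\Gamma_w$ has angle $\vartheta$ at $x$. So there are exactly $2\pi/\vartheta$ such words. Consequently $\Delta(I)$ differs from $(\vartheta/2\pi)2^t\nu_t^q$ by a measure of total variation $\ll\sharp Z_t\ll2^{t/2}$.
\end{proof}

Blocks also give lower bounds, valid on every orbit.

\begin{theorem}\label{lower}
There is $N_0=N_0(n)$ such that, for every $p\in\Gamma$ and $N\ge N_0$,
$$
\max_{1\le M\le N}\Bigl|\sum_{i=0}^{M-1}\ell(K^ip)\Bigr|\gg N^{1-\gamma},
\qquad
\max_{1\le M\le N}MD_M(p)\gg N^{1-\theta}.
$$
\end{theorem}
\begin{proof}
By~(A) there is a cell $\Gamma_u$, say of level $k$, that meets neither $\partial\Gamma$ nor the zero set of $\ell$. Take $N_0=2^{k+1}$, and let $t$ be maximal with $2^{t+k+1}\le N$. The first $N$ points of the orbit contain a whole $(t+k)$-block, and hence a block $B=T^{-t}q$ with $q\in\Gamma_u$. As $B$ is the difference of two initial segments, it suffices to bound $\Delta(B)=2^t\nu_t^q$ from below.

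First, $\abs{\Delta(B)(\ell)}=2^t\abs{z^t\ell(q)}\gg2^{t(1-\gamma)}$. Since $\nu(\alpha_i)=\int_0^1\nu\{\alpha_i>y\}\,dy$ for any signed measure $\nu$ on $\Gamma$, we also get $\norm{\Delta(B)}_\cv\gg2^{t(1-\gamma)}$.

Second, by Lemma~\ref{lattice} each cell of level $t$ has a vertex at which $1-\alpha_1\ge2^{-\lceil t/n\rceil}$. The barycentric coordinates of the points of $\Gamma_u$ with respect to $v_0,\ldots,v_n$ are at least some $c>0$. So $B$ misses the convex set $\Gamma\cap\{1-\alpha_1<c2^{-\lceil t/n\rceil}\}$, and $\norm{\Delta(B)}_\cv\gg2^{t(1-1/n)}$.
\end{proof}

\section{Smooth functions on simplexes}

In this section we show that, for $n\ge3$, the mean square diameter of the cells decays faster than $\varrho^{-t}$. It will follow that smooth functions behave like affine ones. The function
$$
G(x)=\frac{x(1-x^n)}{P(x)}=\sum_{j\ge1}g_jx^j
$$
is holomorphic for $\abs x<\varrho$.

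\begin{lemma}\label{integral}
If $n\ge3$, then $\sum_jg_j^2\varrho^j<1$.
\end{lemma}
\begin{proof}
We first prove that, for $1<R<\varrho$,
\begin{equation}\label{closed}
\sum_jg_j^2R^{2j}=R^2\Bigl(\frac12-\frac{\abs{1-x_R}^2}{4\im x_R}\cot\frac\Psi2\Bigr).
\end{equation}
Write $[F]$ for the mean of $F$ on the circle $\abs x=R$. Put $A=1-x^n$ and $B=1-x$, so that $P=A+B$. The function $(A-B)/P$ is holomorphic for $\abs x<\varrho$, vanishes at $0$, and has real part $\abs{A/P}^2-\abs{B/P}^2$. Hence $[\abs{A/P}^2]=[\abs{B/P}^2]$. On the circle, by~\eqref{xR},
$$
\abs A^2+\abs B^2=2\re P+R^{2n}+R^2-2=2\re P+2\abs{1-x_R}^2.
$$
The residue theorem gives $[1/P]=1/2-1/(n+1)$, and so
\begin{equation}\label{half}
[\abs{A/P}^2]=\frac12-\frac1{n+1}+\abs{1-x_R}^2\,[\abs P^{-2}].
\end{equation}
Let $H=(2-x+x^n)/P$. On the circle,
$$
\abs P^2\re H=\abs{2-x}^2-R^{2n}=-2(x-x_R)(x-\bar x_R)/x.
$$
The only pole of $H$ inside the circle is $1$, with residue $-2/(n+1)$, and $H(x_R)=i\cot(\Psi/2)$. Counting the poles $x_R,\bar x_R$ with weight $1/2$, we obtain
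\begin{align*}
[\abs P^{-2}]&=\re\ \mathrm{p.v.}\,\frac1{2\pi i}\oint_{\abs x=R}\frac{-H(x)\,dx}{2(x-x_R)(x-\bar x_R)}\\
&=\frac1{(n+1)\abs{1-x_R}^2}-\frac{\cot(\Psi/2)}{4\im x_R}.
\end{align*}
Together with~\eqref{half} and Parseval's identity, this is~\eqref{closed}.

Let $F(R)$ be the right-hand side of~\eqref{closed} with $\Psi$ replaced by its upper bound $(n+1)\varphi$. It suffices to find $R\ge\sqrt\varrho$ with $(n+1)\varphi<2\pi$ and $F(R)<1$. Note that $(n+1)\varphi<2\pi$ forces $R<\varrho$, because $\varphi$ is increasing.

Let $n\ge6$ and $R=\sqrt\varrho$, so that $R<2^{1/12}<1.06$. The convexity noted after~\eqref{xR} gives $\sin^2(\varphi(R)/2)\le\frac12\sin^2(\varphi(\varrho)/2)$, whence $\varphi(R)\le\varphi(\varrho)/\sqrt2\le\sqrt2\,\pi/n$. Thus
$$
(n+1)\varphi<2\pi,\qquad\tan(\varphi/2)<0.39,\qquad-\cot((n+1)\varphi/2)<1.64.
$$
By~\eqref{angle} we have $4R\sin^2(\varphi/2)\ge7(R-1)$, so that
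$$
\abs{1-x_R}^2=(R-1)^2+4R\sin^2(\varphi/2)\le4.04\,R\sin^2(\varphi/2).
$$
Since $\im x_R=R\sin\varphi$, we get $F(R)\le2^{1/6}(0.5+0.505\cdot0.39\cdot1.64)<0.93$.

For the other three dimensions, \eqref{xR} gives the following rounded values.
$$
\begin{array}{c|ccc}
n&R^2&\varphi&F(R)\\ \hline
3&2^{1/2}&57.1^\circ&0.885\\
4&5/4&51.1^\circ&0.860\\
5&2^{1/5}&42.7^\circ&0.753
\end{array}
$$
In each case $R^2\ge\varrho$. For $n=3$ we have $\varrho=\sqrt2$, and for $n=5$ we use Lemma~\ref{root}(i). For $n=4$, the only real root of $P/(1-x)=x^3+x^2+x+2$ is $<-1.3$, so $\varrho^2<2/1.3<(5/4)^2$.
\end{proof}

\begin{proposition}\label{second}
If $n\ge3$, there is $y>\varrho$ such that $\Ebb_t\norm{M_w}^2\ll y^{-t}$.
\end{proposition}
\begin{proof}
Choose $a_0,a_1,\ldots$ by tossing a fair coin, and let $c_t,m_t$ now stand for one fixed coordinate of the points in~\eqref{vertices}. With $u_t=c_t-m_t$ we have, for $t\ge0$,
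$$
2m_{t+1}-m_t-m_{t+1-n}=u_t,\qquad u_{t+1}=(-1)^{a_t}(m_{t+1}-m_{t+1-n}).
$$
As $m_{t+1}$ does not depend on $a_t$, the variables $u_1,u_2,\ldots$ are martingale differences. In particular they are centered and orthogonal. The formal series $m(x)=\sum_{t\ge1}m_tx^t$ and $u(x)=\sum_{t\ge1}u_tx^t$ satisfy $Pm=Q+xu$ for a nonrandom polynomial $Q$. Hence
$$
(1-x^n)m=(1-x^n)Q/P+Gu.
$$
The roots of $P$ are simple, so the first term on the right has coefficients $O(\varrho^{-t})$. Since $u_t^2=(m_t-m_{t-n})^2$, we obtain
$$
\Ebb u_t^2=O(\varrho^{-2t})+\sum_{j=1}^{t-1}g_j^2\,\Ebb u_{t-j}^2.
$$
By Lemma~\ref{integral} there is $y\in(\varrho,\varrho^2)$ with $\sum g_j^2y^j<1$. Multiplying by $y^t$ and summing shows that the partial sums of $\sum y^t\Ebb u_t^2$ are bounded, so $\Ebb u_t^2\ll y^{-t}$. The coefficients of $(1-x)/P$ are also $O(\varrho^{-t})$, so the identity $(1-x)m=(Q+xu)(1-x)/P$ and orthogonality give $\Ebb(m_t-m_{t-1})^2\ll y^{-t}$. These two bounds control all edges of a random cell of level $t$.
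\end{proof}

\begin{corollary}\label{c2}
If $n\ge3$, then $\norm{\nu_t^q}_\sm\ll\varrho^{-t}$ and $\norm{\nu_t^q}_\cv\ll\varrho^{-t/3}$. If $n=2$, both norms are $\ll2^{-t/2}$.
\end{corollary}
\begin{proof}
Let $n\ge3$, let $f$ have integral $0$ and $\norm f_{C^2}\le1$, and put $f_t=L^tf$. By Proposition~\ref{second}, the second derivatives of $f_t$ are $O(y^{-t})$. If $\Pi$ is the orthogonal projection of $L^2(\lambda)$ onto the affine functions, Taylor's formula gives $\norm{f_t-\Pi f_t}_\infty\ll y^{-t}$. In the identity
$$
\Pi f_{t+1}=L\Pi f_t+\Pi L(f_t-\Pi f_t)
$$
the last term is affine, has integral $0$, and is $O(y^{-t})$. By Lemma~\ref{affine}, $\norm{\Pi f_t}_\infty\ll\sum_{j\le t}\varrho^{j-t}y^{-j}\ll\varrho^{-t}$, which proves the first bound.

If $C$ is convex, the cells contained in $C$ or disjoint from it contribute nothing to $\nu_t^q(C)$. Among the other cells, those of diameter at most $d\le1$ lie within distance $d$ of $\partial C$, so their total measure is $O(d)$. The cells of diameter $>d$ have total measure $O(\varrho^{-t}d^{-2})$ by Proposition~\ref{second}. Take $d=\varrho^{-t/3}$.

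For $n=2$ all cells have diameter $O(2^{-t/2})$, and both bounds follow at once.
\end{proof}

\begin{theorem}\label{smooth}
Let $n\ge2$. For all $p\in\Gamma$, $N\ge1$ and $f\in C^2(\Gamma)$,
$$
\Bigl|\frac1N\sum_{i=0}^{N-1}f(K^ip)-\int_\Gamma f\,d\lambda\Bigr|\ll\norm f_{C^2}N^{-\theta}.
$$
If $n\ge3$ and none of the points $T^tK^ip$, $t,i\ge0$, lies on $\partial\Gamma$ (this holds for almost every $p$), then $\theta$ can be replaced by $\gamma$.
\end{theorem}
\begin{proof}
Combine Corollary~\ref{c2}, Proposition~\ref{transfer} and Lemma~\ref{root}(i).
\end{proof}

By Theorem~\ref{lower}, the error for $f=\ell$ is not $o(N^{-\gamma})$ on any orbit. So the second statement is optimal, and so is the first for $n\ge5$. For $n\le4$ see Corollary~\ref{sharp}.

\section{Convex sets}

Smoothing an indicator function and applying Theorem~\ref{smooth} loses a power of $N$. To avoid this loss we use the quantities
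$$
\kappa(\sigma)=\limsup_{t\to\infty}\Bigl(\sup_{\abs\xi=1}\Ebb_t\abs{M_w^{-tr}\xi}^{-\sigma}\Bigr)^{1/t}\qquad(\sigma>0),
$$
where $M^{-tr}$ denotes the inverse transpose. They are the analogues for $T$ of the growth rates introduced in~\cite{tsujii}.

\begin{proposition}\label{criterion}
Let $n\ge3$ and $1/\varrho\le\omega<1$. Assume that $\kappa(1)<\omega^2$, and that $\kappa(\sigma)<\omega^{\sigma+1}$ for some $\sigma>n$. Then $\norm{\nu_t^q}_\cv\ll\omega^t$ for all $q$ and $t$.
\end{proposition}
\begin{proof}
Jensen's inequality gives $\kappa(s)\le\kappa(1)^s$ for $0<s<1$. So we can fix $s,\vartheta\in(0,1)$, both close to $1$, such that
$$
\kappa(s)<\vartheta\omega^2,\qquad\kappa(\sigma)<\vartheta\omega^{2+\sigma-s}.
$$
Write $\nu_t=\nu_t^q$ and $\angles\xi=(1+\abs\xi^2)^{1/2}$, and define
$$
h_t(\xi)=\angles\xi^{-s}\angles{\omega^t\xi}^{s-\sigma},\qquad
Q_t=\int_{\Rbb^n}\abs{\widehat{\nu_t}(\xi)}^2h_t(\xi)\,d\xi.
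$$
Since $\sigma>n$, each $h_t$ is integrable, so each $Q_t$ is bounded independently of $q$.

\smallskip
\noindent\emph{Claim.} $Q_t\ll\omega^{2t}$.

\smallskip
\noindent\emph{Proof of Claim.} We need two properties of the weights. First, we have $h_t(\xi)\le\min(\abs\xi^{-s},\omega^{t(s-\sigma)}\abs\xi^{-\sigma})$, and for $\abs\xi\ge1$ the reverse inequality holds up to a constant. By the choice of $s$ and $\vartheta$, it follows that
\begin{equation}\label{weights}
\Ebb_k\,h_{t+k}(M_w^{-tr}\xi)\ll(\vartheta\omega^2)^kh_t(\xi)\qquad(\abs\xi\ge1),
\end{equation}
uniformly in $t$ and $k$. Second, the derivatives of $h_t$ of order $j$ are $O_j(\angles\xi^{-j})$, uniformly in $t$. Integration by parts then shows that $\Lambda_t(x)=\int h_t(\xi)e^{-i\xi\cdot x}d\xi$ is smooth away from $0$, and that outside any fixed neighborhood of $0$ each of its derivatives is bounded uniformly in $t$.

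Fix $k$. As $\nu_{t+k}=\Ebb_k(\tau_w)_*\nu_t$, we have $Q_{t+k}=4^{-k}\sum J(w,w')$, the sum ranging over the pairs of words of length $k$, where
$$
J(w,w')=\iint\Lambda_{t+k}(\tau_wx-\tau_{w'}x')\,d\nu_t(x)\,d\nu_t(x').
$$
If $\Gamma_w\cap\Gamma_{w'}=\emptyset$, the integrand has $C^4$ norm $O_k(1)$ on $\Gamma\times\Gamma$. Applying Corollary~\ref{c2} in each variable gives $J(w,w')=O_k(\varrho^{-2t})$.

By~(A), two intersecting cells share a vertex. So by~(B) each cell meets at most $(n+1)2^{n(n+1)/2}$ cells of its level, a bound independent of $k$. Since $J$ is a Gram matrix, $\abs{J(w,w')}\le(J(w,w)+J(w',w'))/2$. The intersecting pairs therefore contribute at most a constant, independent of $k$, times
\begin{align*}
4^{-k}\sum_wJ(w,w)&=4^{-k}\sum_w\int\abs{\widehat{\nu_t}(M_w^{tr}\xi)}^2h_{t+k}(\xi)\,d\xi\\
&=\int\abs{\widehat{\nu_t}(\xi)}^2\,\Ebb_k\,h_{t+k}(M_w^{-tr}\xi)\,d\xi.
\end{align*}
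For $\abs\xi\ge1$ we use~\eqref{weights}. For $\abs\xi\le1$ we use $h_{t+k}\le1$ and the bound $\abs{\widehat{\nu_t}(\xi)}\ll\varrho^{-t}$ from Corollary~\ref{c2}. Altogether,
$$
Q_{t+k}\le C\vartheta^k\omega^{2k}Q_t+C_k\varrho^{-2t},
$$
with $C$ independent of $k$. Choose $k$ so that $C\vartheta^k\le1/2$. Since $1/\varrho\le\omega$, the sequence $\omega^{-2t}Q_t$ is bounded, and the claim is proved.

\smallskip
Now let $X\subseteq\Gamma$ be convex and put $\delta=\omega^t$. Let $X^+$ be the $\delta$-neighborhood of $X$, and $X^-$ the set of centers of the balls of radius $\delta$ contained in $X$. Both are convex. Fix a smooth probability density $\chi$ supported in the unit ball, and let $f^\pm$ be the convolution of $\one_{X^\pm}$ with $\delta^{-n}\chi(\cdot/\delta)$. Then $f^-\le\one_X\le f^+$ and $\int(f^+-f^-)\,d\lambda\ll\delta$, so it suffices to prove $\abs{\nu_t(f^\pm)}\ll\delta$. By the Cauchy--Schwarz inequality and the rapid decay of $\widehat\chi$,
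$$
\abs{\nu_t(f^\pm)}^2\ll Q_t\int\frac{\abs{\widehat{f^\pm}}^2}{h_t}\,d\xi\ll Q_t\int\abs{\widehat{\one_{X^\pm}}(\xi)}^2\angles\xi^s\,d\xi.
$$
The last integral is comparable to
$$
\norm{\one_{X^\pm}}_2^2+\int\norm{\one_{X^\pm}(\cdot+x)-\one_{X^\pm}}_2^2\,\abs x^{-n-s}\,dx.
$$
By convexity the squared norm in the integrand is $\ll\min(\abs x,1)$. As $0<s<1$, the whole expression is $O(1)$, and the claim completes the proof.
\end{proof}

It remains to estimate $\kappa$.

\begin{proposition}\label{moments}
For every $n\ge2$ and $\sigma\ge13$,
$$
\kappa(1)^{n+2}\le2/3,\qquad\kappa(\sigma)^{n+1}\le e^{-5/2}.
$$
\end{proposition}
\begin{proof}
To a real affine function $f$ with values $y_0,\ldots,y_n$ at the vertices we associate the vector
$$
\beta(f)=(y_1-y,\ y-y_n,\ y_n-y_{n-1},\ \ldots,\ y_2-y_1),\qquad y=(y_0+y_1)/2.
$$
Its $n+1$ entries $\beta_0,\ldots,\beta_n$ have sum $0$, and its norm is comparable to $\abs{\nabla f}$. The vertex values of $f\circ\tau_0^{-1}$ are $(y_0,2y_n-y_0,y_1,\ldots,y_{n-1})$, and those of $f\circ\tau_1^{-1}$ are the same with the first two exchanged. It follows that
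\begin{align*}
\beta(f\circ\tau_0^{-1})&=(\beta_0-\beta_1,\beta_2,\ldots,\beta_n,2\beta_1),\\
\beta(f\circ\tau_1^{-1})&=(\beta_1-\beta_0,\beta_2,\ldots,\beta_n,2\beta_0).
\end{align*}
Start from any $\beta^0\ne0$ with sum $0$, and obtain $\beta^t$ from $\beta^{t-1}$ by one of these two rules, chosen by a fair coin. Let $S_t=\norm{\beta^t}_1/2$. The positive entries of $\beta^t$ have sum $S_t$, and the negative ones have sum $-S_t$. Since $\nabla(f\circ\tau_w^{-1})=M_w^{-tr}\nabla f$, our task is to bound $\Ebb(S_0/S_t)^\sigma$ uniformly in $\beta^0$.

Write $\beta^t=(e_t,x_{t+1},\ldots,x_{t+n})$, so that
\begin{equation}\label{step}
(e_t,x_{t+n})=(e_{t-1}-x_t,\,2x_t)\quad\text{or}\quad(x_t-e_{t-1},\,2e_{t-1}).
\end{equation}
Let $r_t$ be the smaller of $\abs{e_{t-1}},\abs{x_t}$, and let $r_t+d_t$ be the larger. Put $O_t=r_t$ if $e_{t-1}x_t<0$, and $O_t=0$ otherwise. Put also $H_t=\abs{x_{t+n}}/2-r_t$, which is $0$ for one outcome of the $t$th toss and $d_t$ for the other. Then
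\begin{equation}\label{increments}
\abs{e_t}=d_t+2O_t,\qquad\abs{x_{t+n}}=2r_t+2H_t,\qquad S_t-S_{t-1}=O_t+H_t.
\end{equation}
In particular $S_t$ is nondecreasing. The quantity $U_t=S_t+O_{t+1}$ is determined by $\beta^t$, and
$$
S_t\le U_t\le\min(S_{t+1},2S_t),\qquad U_t-U_{t-1}=H_t+O_{t+1}.
$$
Given $\beta^{t-1}$, the entry $x_{t+1}$ is known and the two possible values of $e_t$ are opposite. So $r_{t+1}$ is known, and $O_{t+1}$ is $0$ for one outcome and $r_{t+1}$ for the other. Thus the two possible values of $U_t-U_{t-1}$ are nonnegative, and their sum
$$
A_t=d_t+r_{t+1}
$$
is determined by $\beta^{t-1}$. For every convex function $F$ we conclude that
\begin{equation}\label{convex}
\Ebb\bigl(F(U_t)\mid\beta^0,\ldots,\beta^{t-1}\bigr)\le\tfrac12F(U_{t-1})+\tfrac12F(U_{t-1}+A_t).
\end{equation}

\smallskip
\noindent\emph{Claim.} Let $u_t=\min(A_t/U_{t-1},1/2)$, $S=S_{n+1}$ and $S'=S_{3(n+1)}$. For every sequence of tosses,
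\begin{equation}\label{budget}
\sum_{t=1}^{n+1}A_t\ge2S_0,\qquad
\sum_{t=1}^{n+1}u_t\ge2-2\log\frac S{S_0}-\frac32\log\frac{S'}S.
\end{equation}
The same inequalities hold after any shift of the time origin.

\smallskip
\noindent\emph{Proof of Claim.} From~\eqref{increments} and $r_{t+1}\le\abs{e_t}$ we get
$$
\abs{x_{t+1+n}}\le A_t+2O_t+2H_{t+1}\quad(1\le t\le n),\qquad\abs{e_{n+1}}\le A_{n+1}+2O_{n+1}.
$$
Call the left-hand sides $b_1,\ldots,b_{n+1}$. They are the absolute values of the entries of $\beta^{n+1}$, so $\sum b_t=2S$. Moreover
\begin{equation}\label{defect}
\sum_{t=1}^{n+1}(b_t-A_t)^+\le2(S-S_0).
\end{equation}
This gives the first inequality.

For the second we bound the individual $b_t$. By~\eqref{step}, each of $e_{t-1},x_t$ equals $x_{t+n}/2$ or $x_{t+n}/2+e_t$. Iterating, each of $e_0,x_1$ equals either $(x_{n+1}+\cdots+x_{n+j})/2$ for some $1\le j\le n$, or $(x_{n+1}+\cdots+x_{2n})/2+e_n=e_n/2$. In all cases it is half the sum of some entries of $\beta^n$, so its absolute value is at most $S_n/2$. In the same way, the first two entries of any $\beta^t$ are bounded by $S_{t+n}/2$. Each entry of $\beta^{n+1}$ occupies one of the first two places of some $\beta^t$ with $t\le2n$. Hence $b_t\le S'/2$, and trivially $b_t\le S$.

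At most two of the $b_t$ exceed $S/2$, one for each sign. Therefore
$$
\sum_t(b_t-S/2)^+\le S\min(1,S'/S-1)\le S\log_2(S'/S).
$$
Combining this with~\eqref{defect}, we obtain
$$
\sum_{t=1}^{n+1}\min(A_t,S/2)\ge2S_0-S\log_2(S'/S).
$$
Divide by $S$, and use $U_{t-1}\le S$, $S_0/S\ge1-\log(S/S_0)$ and $1/\log2<3/2$. This proves the claim.

\smallskip
We now bound $\kappa(1)$. Let $W_t=(2U_0-A_1-\cdots-A_t)^+$ and
$$
V_t=\frac1{U_t}+\frac1{U_t+W_t}.
$$
Write $U=U_{t-1}$, $W=W_{t-1}$ and $a=\min(A_t,W)$, so that $W_t=W-a$. By~\eqref{convex} and monotonicity, the conditional expectation of $V_t$ is at most
$$
\frac12\Bigl(\frac1U+\frac1{U+W-a}+\frac1{U+a}+\frac1{U+W}\Bigr)\le\frac1U+\frac1{U+W}=V_{t-1}.
$$
By the claim, $A_2+\cdots+A_{n+2}\ge2S_1\ge2U_0$, so $W_{n+2}=0$. Hence $\Ebb(2/U_{n+2})\le V_0=4/(3U_0)$. Iterating gives $\Ebb(U_0/U_{k(n+2)})\le(2/3)^k$. As $S_t$ is nondecreasing and comparable to $U_t$, the first bound follows.

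For the second bound, the function $u\mapsto\log\bigl((1+(1+u)^{-27/4})/2\bigr)$ is convex and decreasing for $u\ge0$. It vanishes at $0$ and equals $-0.630\ldots<-5/8$ at $1/2$, so it is at most $-\frac54\min(u,1/2)$. By~\eqref{convex},
$$
U_t^{-27/4}\exp\Bigl(\frac54\sum_{j=1}^tu_j\Bigr)
$$
is a supermartingale. Let $t=k(n+1)$ with $k\ge3$. Adding up the second inequality in~\eqref{budget} over the first $k-2$ groups of $n+1$ steps gives
$$
\sum_{j=1}^tu_j\ge2(k-2)-5\log(S_t/S_0).
$$
Since $27/4+25/4=13$, we conclude that $\Ebb(S_0/S_t)^{13}\ll e^{-5k/2}$. The monotonicity of $S_t$ takes care of the intermediate times and of the exponents $\sigma>13$.
\end{proof}

We can now prove the main result of the paper.

\begin{theorem}\label{main}
For every $p\in\Gamma$ the following hold, with constants depending only on $n$.
\begin{itemize}
\item[(i)] If $n\ge2$, then $\limsup_{N\to\infty}N^\theta D_N(p)\gg1$.
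\item[(ii)] If $n=2$ or $n\ge13$, then $D_N(p)\ll N^{-\theta}$ for all $N\ge1$.
\item[(iii)] If $3\le n\le12$, then $D_N(p)\ll N^{-\gamma/3}$ for all $N\ge1$.
\end{itemize}
\end{theorem}
\begin{proof}
Statement~(i) follows from Theorem~\ref{lower}. Statement~(iii) and the case $n=2$ of~(ii) follow from Corollary~\ref{c2} and Proposition~\ref{transfer}(ii), since $\gamma/3<1/n$ by Lemma~\ref{root}(i).

Let $n\ge13$ and $\omega=1/\varrho$. By Lemma~\ref{root}(iii),
$$
2(n+2)\log\varrho<\frac{5(n+2)}{(n+1)^2}\le\frac{75}{196}<\log\frac32,
$$
and $(n+1)(\sigma+1)\log\varrho<5/2$ for some $\sigma>n$. Proposition~\ref{moments} thus gives $\kappa(1)<\omega^2$ and $\kappa(\sigma)<\omega^{\sigma+1}$. By Proposition~\ref{criterion}, $\norm{\nu_t^q}_\cv\ll2^{-\gamma t}$. Since $\theta=\gamma<1/n$, Proposition~\ref{transfer}(ii) concludes the proof.
\end{proof}

\begin{remark}
For $5\le n\le12$, the hypotheses of Proposition~\ref{criterion} hold with $\sigma=13$ and $\omega=2^{-\eta}$, where $\eta=\min(\gamma,1/(4n+4))$. Indeed, $(n+2)\log2<(2n+2)\log(3/2)$ and $\frac72\log2<\frac52$. Hence $D_N(p)\ll N^{-\eta}$, which improves~(iii) at the upper end of this range. The exact order of the isotropic discrepancy for $3\le n\le12$ remains open.
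\end{remark}

\section{The dyadic orbit}

The forward orbit of $v_0$ lists all dyadic points of $\Gamma$~\cite[Corollary~3.7]{panti11}. We close by observing that it lists them in order of their denominators. This supplies the missing cases of the optimality of Theorem~\ref{smooth}.

\begin{proposition}\label{dyadic}
Let $k\ge0$ and $N_k=\binom{2^k+n}n$. Then $\{K^iv_0:0\le i<N_k\}=\Gamma\cap2^{-k}\Zbb^n$.
\end{proposition}
\begin{proof}
The definition of $\tau_0,\tau_1$ gives $T^{-n}v_0=\{v_0,\ldots,v_n\}$. So the vertices of the cells of level $nk$ form the block $T^{-n(k+1)}v_0$, which by the proof of Lemma~\ref{blocks} is a segment starting at $v_0$. These cells have Euclidean volume $2^{-nk}/n!$ and, by Lemma~\ref{lattice}, vertices in $2^{-k}\Zbb^n$. They are thus unimodular for this lattice, and contain no lattice points other than their vertices. Hence the block is $\Gamma\cap2^{-k}\Zbb^n$, which has $N_k$ elements.
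\end{proof}

\begin{corollary}\label{sharp}
For $f=(1-\alpha_1)^2$ we have
$$
\frac1{N_k}\sum_{i=0}^{N_k-1}f(K^iv_0)-\int_\Gamma f\,d\lambda=\frac{n\,2^{-k}}{(n+1)(n+2)}\gg N_k^{-1/n}.
$$
Hence the order $N^{-\theta}$ in Theorem~\ref{smooth} is optimal for every $n\ge2$.
\end{corollary}
\begin{proof}
Put $M=2^k$. The points in Proposition~\ref{dyadic} have barycentric coordinates $(j_0,\ldots,j_n)/M$, where the $j_i$ are nonnegative integers with sum $M$, and $1-\alpha_1=j_0/M$. The mean of $j_0$ is $M/(n+1)$, and that of $j_0(j_0-1)$ is $2M(M-1)/((n+1)(n+2))$. Since $\int f\,d\lambda=2/((n+1)(n+2))$, the identity follows. It proves optimality for $n\le4$, and Theorem~\ref{lower} does so for $n\ge5$.
\end{proof}

Proposition~\ref{dyadic} also gives $D_{N_k}(v_0)\ll N_k^{-1/n}$. For $n\ge5$, therefore, the upper limit in Theorem~\ref{main}(i) cannot be replaced by a lower limit.

\end{document}
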